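\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\snf}{snf}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Taylor coefficients and Smith normal forms]{Taylor coefficients and Smith normal forms for the weak and strong Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Stanley, Gaetz and Gao found the Smith normal forms of powers of a lowering operator $\nabla$ for the weak order on the symmetric group, and of a dual raising operator $\Delta$ for the strong order. We give a short proof of their theorem. By Euler's identity, $\nabla$ acts diagonally on the Taylor coefficients of a homogeneous polynomial at $(1,\ldots,1)$. A single unitriangular matrix, coming from products of differences of variables, shows that some of these coefficients form a system of integer coordinates. No representation theory or determinant evaluation is needed.

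\smallskip
\noindent \textbf{Keywords.} weak order, Bruhat order, Schubert polynomial, Smith normal form.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Definitions and conventions are collected in Section \ref{sec:background}. As an approach to the Sperner property of the weak order $W_n$, Stanley \cite{Stanley} proposed an operator $\nabla$, conjectured the determinants of its powers between complementary ranks, and asked for their Smith normal forms. Gaetz and Gao \cite{GGsl2} obtained the Sperner property by pairing $\nabla$ with an operator $\Delta$ supported on the strong order. Hamaker, Pechenik, Speyer, and Weigandt \cite{HPSW} then realized $\nabla$ as a derivation acting on Schubert polynomials and proved the determinant formula. The Smith normal forms were found, for both operators and for more general pairs of ranks, by Gaetz and Gao \cite[Theorem 5.1]{GG}.

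The proof in \cite{GG}, which is the only one we know of, constructs a diagonalizing integer basis for each rank of a product of chains. Up to the middle rank, the basis property is proved by a triple induction. Above the middle it is deduced from a determinant, computed by decomposing an $\mf{sl}_2$-representation, and this conclusion is fed back into the induction. Our aim is to remove these steps. The basis vectors of \cite{GG}, read as linear functionals on polynomials, are Taylor coefficients at $(1,\ldots,1)$. We write down polynomials on which such functionals are visibly unitriangular, and this settles all ranks at once.

The ingredients have precedents for the Boolean lattice, where the analogous theorem is Wilson's diagonal form for inclusion matrices \cite{Wilson}. There the diagonalizing bases are due to Bier \cite{Bier}, building on Frankl \cite{Frankl}; Ghorbani et al.\ \cite{GKMM} relate them to symmetric chains and prove unimodularity by induction. Products of differences were used for null designs by Graham, Li, and Li \cite{GLL}. Proofs of Wilson's rank formula over a field were given by Heged\H{u}s and R\'onyai \cite{HR}, using leading monomials, and by Jolliffe \cite{Jolliffe}, using Specht filtrations; the polytabloids in the latter proof are the squarefree case of our polynomials $f_\beta$. Our count follows the symmetric chain recursion of de Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk \cite{BTK}. What we add is the triangularity argument over $\Z$, for an arbitrary product of chains.

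Section \ref{sec:background} recalls the two facts about Schubert polynomials that we need, both of which are also inputs to \cite{GG}. Section \ref{sec:smith} contains the whole proof. Section \ref{sec:code}, on which that proof does not depend, checks directly that the matrix of $\Delta$ is given by the code weights on the strong order.

\section{Background and definitions} \label{sec:background}

\subsection{The two Bruhat orders}
Write $t_{ab}\in S_n$ for the transposition of $a<b$, put $s_i=t_{i,i+1}$, and let $\ell(w)$ be the number of inversions of $w$. Suppose that $\ell(u)=\ell(w)+1$. Then $u$ covers $w$ in the \emph{weak order} $W_n$, written $w\lessdot_W u$, if $u=ws_i$ for some $i$. It covers $w$ in the \emph{strong order}, written $w\lessdot_S u$, if $u=wt_{ab}$ for some $a<b$. We denote the set of permutations of length $d$ by $(W_n)_d$; in particular $(W_n)_{-1}=\emptyset$. The longest permutation $w_0$ has length $N=\binom n2$, and $\ell(w_0w)=N-\ell(w)$.

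\subsection{Smith normal forms}
Invertible integer row and column operations bring any integer matrix $B$ to a unique diagonal matrix $\snf(B)$ of the same shape whose diagonal entries are nonnegative, each dividing the next. Let $\tilde{\snf}(B)$ be the square matrix with the same diagonal. It is unchanged by transposing $B$, and the matrices of a map of free abelian groups in different $\Z$-bases all have the same $\tilde{\snf}$.

\subsection{Padded Schubert polynomials}
For an exponent vector $\alpha$ we put $x^\alpha=\prod_i x_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$, and $\alpha\le\beta$ means that $\alpha_i\le\beta_i$ for all $i$. Let $\rho=(n-1,\ldots,1)$, and let $N_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The \emph{Schubert polynomials} are determined by
\[
\mf S_{w_0}=x^\rho,\qquad \mf S_{s_iw}=N_i\mf S_w\quad\text{when }\ell(s_iw)<\ell(w).
\]
This is the indexing of \cite{GG,HPSW}; it differs from that of \cite{Macdonald} by $w\mapsto w^{-1}$.

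\begin{prop}[{see \cite[Corollary 6 and Proposition 1]{HPSW}}] \label{prop:schubert}
\leavevmode
\begin{enumerate}
\item[(a)] The $\mf S_w$ with $\ell(w)=d$ form a $\Z$-basis for the integer span of the monomials $x^\alpha$ with $\alpha\le\rho$ and $|\alpha|=d$.
\item[(b)] For $w\in S_n$ we have $\sum_j \partial\mf S_w/\partial x_j=\sum_{ws_i\lessdot_W w} i\,\mf S_{ws_i}$.
\end{enumerate}
\end{prop}

The \emph{padded Schubert polynomial} $\tilde{\mf S}_w$ is obtained from $\mf S_w$ by replacing each $x^\alpha$ with $x^\alpha y^{\rho-\alpha}$. By (a), the $\tilde{\mf S}_w$ with $\ell(w)=d$ form a $\Z$-basis of
\[
\tilde V_d=\operatorname{span}_\Z\{x^\alpha y^{\rho-\alpha}\mid \alpha\le\rho,\ |\alpha|=d\}.
\]
The operators
\[
\nabla=\sum_{i=1}^{n-1}y_i\frac{\partial}{\partial x_i},\qquad
\Delta=\sum_{i=1}^{n-1}x_i\frac{\partial}{\partial y_i}
\]
respectively lower and raise $d$ by one. For $a<b$, their $(b-a)$-th powers give maps
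\[
\nabla^{[a,b]}:\tilde V_b\to\tilde V_a,\qquad \Delta^{[a,b]}:\tilde V_a\to\tilde V_b.
\]
We regard these as matrices in the padded Schubert basis, which becomes the \emph{permutation basis} on identifying $\tilde{\mf S}_w$ with $w$.

\section{The Smith normal forms of powers of $\nabla$ and $\Delta$} \label{sec:smith}

\begin{theorem}[Gaetz and Gao \cite{GG}] \label{thm:snf}
Let $0\le\ell<\ell'\le N$ with $\ell+\ell'\le N$. Let $\mc D$ be the diagonal matrix in which, for each $i=0,\ldots,\ell$, the entry $\binom{\ell'-i}{\ell-i}$ is listed $\#(W_n)_i-\#(W_n)_{i-1}$ times. Then each of
\[
\tilde{\snf}\,\nabla^{[\ell,\ell']},\qquad
\tilde{\snf}\,\nabla^{[N-\ell',N-\ell]},\qquad
\tilde{\snf}\,\Delta^{[\ell,\ell']},\qquad
\tilde{\snf}\,\Delta^{[N-\ell',N-\ell]}
\]
equals $(\ell'-\ell)!\,\snf(\mc D)$.
\end{theorem}

As in \cite{GG}, we allow arbitrary bounds $M=(M_1,\ldots,M_k)$ on the exponents. Let $R^M$ be the integer span of the monomials $x^\alpha$ with $\alpha\le M$, let $R^M_d$ be its homogeneous part of degree $d$, and let $p_d$ be the rank of $R^M_d$. On $R^M$ we put $\nabla=\sum_i\partial/\partial x_i$. Setting every $y_i=1$ identifies $\tilde V_d$ with $R^\rho_d$, and matches the two meanings of $\nabla$.

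Write $x+\one=(x_1+1,\ldots,x_k+1)$. The Taylor coefficients of $f\in R^M$ at $\one$ are the integers $\lambda_\alpha(f)$ defined by
\[
f(x+\one)=\sum_\alpha\lambda_\alpha(f)\,x^\alpha .
\]
If $f\in R^M_d$ and $F(x)=f(x+\one)$, then Euler's identity $\sum_i x_i\,\partial f/\partial x_i=d\cdot f$, evaluated at $x+\one$, reads
\[
\sum_i x_i\frac{\partial F}{\partial x_i}+(\nabla f)(x+\one)=d\cdot F.
\]
Taking the coefficient of $x^\alpha$ gives
\begin{equation} \label{eq:euler}
\lambda_\alpha(\nabla f)=(d-|\alpha|)\,\lambda_\alpha(f).
\end{equation}
Thus we only need to select integer coordinates on $R^M_d$ from among the $\lambda_\alpha$, consistently as $d$ varies.

Order the monomials first by degree and then lexicographically, so that $1\prec x_k\prec\cdots\prec x_1$. The \emph{lowest term} of a product, coefficient included, is the product of the lowest terms of its factors. By a \emph{difference} we mean a polynomial $x_j-x_i$ with $i<j$. It is fixed by $x\mapsto x+\one$, and its lowest term is $x_j$.

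Suppose that $g\in R^M$ is a product of $r$ differences, so that $\sum_i\deg_{x_i}g=2r$. The \emph{spare list} of $g$ is the sequence of variables $z_1,\ldots,z_{|M|-2r}$ in which $x_i$ occurs $M_i-\deg_{x_i}g$ times, say in order of increasing $i$.

\begin{lemma} \label{lem:differences}
There is a finite set $A$ of exponent vectors such that:
\begin{enumerate}
\item[(a)] for each $\alpha\in A$, some product $g_\alpha\in R^M$ of $|\alpha|$ differences has lowest term $x^\alpha$;
\item[(b)] for each $d$, the set $A_d=\{\alpha\in A : |\alpha|\le d\le|M|-|\alpha|\}$ has $p_d$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
With $C_m=1+q+\cdots+q^m$, condition (b) says that
\begin{equation} \label{eq:count}
C_{M_1}\cdots C_{M_k}=\sum_{\alpha\in A}q^{|\alpha|}C_{|M|-2|\alpha|}.
\end{equation}
For $k=0$, take the empty vector and the empty product $1$. Now suppose that $A$ has been found for $M$, and adjoin a variable $x_{k+1}$ with bound $b$. Let $\alpha\in A$, and let $z_1,\ldots,z_a$ be the spare list of $g_\alpha$ in $R^M$, so $a=|M|-2|\alpha|$. Replace $\alpha$ by the vectors $(\alpha,c)$ with $0\le c\le\min(a,b)$, and put
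\[
g_{(\alpha,c)}=g_\alpha\cdot(x_{k+1}-z_1)\cdots(x_{k+1}-z_c).
\]
This polynomial lies in $R^{(M,b)}$ and has lowest term $x^\alpha x_{k+1}^c$. Iterating the identity $C_aC_b=C_{a+b}+qC_{a-1}C_{b-1}$, where $C_{-1}=0$, gives
\[
C_aC_b=\sum_{c=0}^{\min(a,b)}q^cC_{a+b-2c}.
\]
Hence multiplying (\ref{eq:count}) by $C_b$ yields (\ref{eq:count}) for $(M,b)$.
\end{proof}

\begin{lemma} \label{lem:coordinates}
For $0\le d\le|M|$, the map $R^M_d\to\Z^{A_d}$ given by $f\mapsto(\lambda_\alpha(f))_{\alpha\in A_d}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\beta\in A_d$. Since $0\le d-|\beta|\le|M|-2|\beta|$, we can use the spare list of $g_\beta$ to form
\[
f_\beta=g_\beta\cdot z_1\cdots z_{d-|\beta|}\in R^M_d.
\]
Its translate
\[
f_\beta(x+\one)=g_\beta\cdot(1+z_1)\cdots(1+z_{d-|\beta|})
\]
has lowest term $x^\beta$. The integer matrix $(\lambda_\alpha(f_\beta))_{\alpha,\beta\in A_d}$ is therefore triangular with ones on the diagonal, so the map is surjective. Both groups are free of rank $p_d$, so it is an isomorphism.
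\end{proof}

\begin{example}
For $n=4$ and $M=\rho=(3,2,1)$, the $g_\alpha$ are the six products $(x_2-x_1)^i(x_3-x_1)^j$ with $0\le i\le2$ and $0\le j\le1$. So the coefficients of $1,x_2,x_3,x_2^2,x_2x_3$ in $f(x+\one)$ are integer coordinates on both $R^\rho_4$ and $R^\rho_2$. By (\ref{eq:euler}), in these coordinates
\[
\nabla^{[2,4]}=\diag(4\cdot3,\ 3\cdot2,\ 3\cdot2,\ 2\cdot1,\ 2\cdot1),
\]
which has Smith normal form $\diag(2,2,6,6,12)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:snf}]
Take $M=\rho$. By Proposition \ref{prop:schubert}(a) we have $p_d=\#(W_n)_d$, and we may compute Smith normal forms in any integer coordinates on $\tilde V_d\cong R^\rho_d$. We use those of Lemma \ref{lem:coordinates}.

For $i\le\ell$ we have $i\le N/2$, so $A_i=\{\alpha\in A: |\alpha|\le i\}$. Thus exactly $p_i-p_{i-1}$ elements of $A_\ell$ have $|\alpha|=i$. Moreover $A_\ell\subseteq A_{\ell'}$, because $\ell\le\ell'\le N-\ell$. For $f\in R^\rho_{\ell'}$ and $\alpha\in A_\ell$ with $|\alpha|=i$, repeated use of (\ref{eq:euler}) gives
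\[
\lambda_\alpha\big(\nabla^{[\ell,\ell']}f\big)=\frac{(\ell'-i)!}{(\ell-i)!}\,\lambda_\alpha(f)=(\ell'-\ell)!\binom{\ell'-i}{\ell-i}\lambda_\alpha(f).
\]
So the matrix of $\nabla^{[\ell,\ell']}$ is $(\ell'-\ell)!\,\mc D$, together with zero columns indexed by $A_{\ell'}\setminus A_\ell$. This proves the claim for $\nabla^{[\ell,\ell']}$.

The other three cases follow by symmetry, much as in \cite{GG}. Left multiplication by $w_0$ turns a cover $ws_i\lessdot_W w$ into the cover $w_0w\lessdot_W w_0ws_i$, and both have coefficient $i$ in Proposition \ref{prop:schubert}(b). After this relabeling of the padded Schubert basis, $\nabla^{[N-\ell',N-\ell]}$ is therefore the transpose of $\nabla^{[\ell,\ell']}$. Finally, exchanging each $x_i$ with $y_i$ gives isomorphisms $\tilde V_d\to\tilde V_{N-d}$ which carry $\nabla^{[\ell,\ell']}$ to $\Delta^{[N-\ell',N-\ell]}$, and $\nabla^{[N-\ell',N-\ell]}$ to $\Delta^{[\ell,\ell']}$.
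\end{proof}

\begin{remark}
The computation of $\nabla^{[\ell,\ell']}$ applies to every $M$ when $\ell+\ell'\le|M|$, and for $M=(1,\ldots,1)$ it gives Wilson's diagonal form \cite{Wilson}. The passage to $\nabla^{[N-\ell',N-\ell]}$ does use the Schubert basis, and it fails for general $M$: when $M=(2)$, the matrices $\nabla^{[0,1]}$ and $\nabla^{[1,2]}$ are $(1)$ and $(2)$.
\end{remark}

\section{The code weights on the strong order} \label{sec:code}

Theorem \ref{thm:snf} becomes a statement about the strong order once the entries of $\Delta$ are known. These were found in \cite[Theorem 3.2]{GG} from the $\mf{sl}_2$-action of \cite{GGsl2}; see Gaetz and Tung \cite{GT} for a generalization and Dennin \cite{Dennin} for a proof by pipe dreams. We include a direct verification, so that this reading of the theorem is also independent of \cite{GG}.

Let $\code(w)$ be the vector with $a$-th entry $\#\{k>a\mid w_k<w_a\}$. For $w\lessdot_S u$, let $c(w,u)$ be the $L^1$-distance between $\code(w)$ and $\code(u)$, and put $c(w,u)=0$ for all other pairs. If $u=wt_{ab}$ covers $w$, then $w_a<w_b$ and no position $a<k<b$ has $w_a<w_k<w_b$. So only entries $a$ and $b$ of the code change. Entry $b$ falls by
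\[
m(w,u)=\#\{k>b\mid w_a<w_k<w_b\},
\]
while the sum of the entries rises by one. Hence $c(w,u)=1+2m(w,u)$.

We use two classical facts. \emph{Monk's rule} \cite[Chapter IV]{Macdonald} says that, for $v\in S_n$ and $i<n$,
\[
x_i\mf S_v=\sum_{v\lessdot_S t_{pr}v}(\delta_{p,i}-\delta_{r,i})\,\mf S_{t_{pr}v}.
\]
Here the covers are taken in $S_{n+1}$; the inclusion $S_n\subset S_{n+1}$ does not change Schubert polynomials. The \emph{lifting property} \cite[Proposition 2.2.7]{BB} implies that if $w\lessdot_S u$, $\ell(s_iw)>\ell(w)$, and $\ell(s_iu)<\ell(u)$, then $u=s_iw$.

\begin{prop}[Gaetz and Gao \cite{GG}]
For $w\in S_n$ we have
\[
\Delta\tilde{\mf S}_w=\sum_{w\lessdot_S u}c(w,u)\,\tilde{\mf S}_u.
\]
\end{prop}

\begin{proof}
On setting every $y_j=1$, the operator $\Delta$ becomes $L-E$, where $L=\sum_{j=1}^n(n-j)x_j$ and $E=\sum_{j=1}^n x_j^2\,\partial/\partial x_j$. The Leibniz rule for $N_i$ gives $N_iL=1+(L-x_i+x_{i+1})N_i$. Applying the derivation $E$ to $(x_i-x_{i+1})N_if=f-s_if$ gives $N_iE=(E+x_i+x_{i+1})N_i$. Subtracting, we get
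\begin{equation} \label{eq:commute}
N_i\Delta=1+(\Delta-2x_i)N_i,
\end{equation}
a relation which also underlies the differentials on the nilHecke algebra of Khovanov and Qi \cite{KQ}.

For $\ell(u)=\ell(w)+1$, let $e(w,u)$ be the coefficient of $\mf S_u$ in $\Delta\mf S_w$. We show that $e(w,u)=c(w,u)$ by induction on $\ell(w)$. Choose $i$ so that $u'=s_iu$ is shorter than $u$, and put $w'=s_iw$. Since $N_i^2=0$, we have $N_i\mf S_v=0$ whenever $\ell(s_iv)>\ell(v)$. So $e(w,u)$ is the coefficient of $\mf S_{u'}$ in $N_i\Delta\mf S_w$.

If $w'$ is longer than $w$, as it is when $\ell(w)=0$, then (\ref{eq:commute}) gives $N_i\Delta\mf S_w=\mf S_w$. Thus $e(w,u)$ is $1$ if $u=s_iw$ and is $0$ otherwise. This agrees with $c(w,u)$, by the lifting property and because $m(w,s_iw)=0$.

If $w'$ is shorter than $w$, then $w\ne u'$, and (\ref{eq:commute}) shows that $e(w,u)$ is the coefficient of $\mf S_{u'}$ in $(\Delta-2x_i)\mf S_{w'}$. Note that $u=wt_{ab}$ if and only if $u'=w't_{ab}$. If there is no such $t_{ab}$, then $e(w,u)=0$ by induction and Monk's rule. Otherwise put $p=w'_a<r=w'_b$; induction and Monk's rule now give $e(w,u)=c(w',u')+2(\delta_{r,i}-\delta_{p,i})$. It remains to check that
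\[
m(w,u)-m(w',u')=\delta_{r,i}-\delta_{p,i}.
\]
The value $i$ lies to the left of $i+1$ in both $w'$ and $u'$, and passing from $w'$ to $w$ reverses only the comparison between these two entries. If $i\notin\{p,r\}$, this comparison plays no part in $m$. If $i\in\{p,r\}$, then $i$ occupies position $b$ in $w'$ or in $u'$, so $i+1=w'_k$ for some $k>b$. When $p=i$, this $k$ is counted by $m(w',u')$ but not by $m(w,u)$, and when $r=i$ the reverse holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bier}
T. Bier, Remarks on recent formulas of Wilson and Frankl, \emph{European J. Combin.} 14 (1993), 1--8.

\bibitem{BB}
A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BTK}
N. G. de Bruijn, C. van Ebbenhorst Tengbergen, and D. Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} (2) 23 (1951), 191--193.

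\bibitem{Dennin}
H. Dennin, Derivatives of padded Schubert polynomials through pipe dreams, arXiv:2508.11879.

\bibitem{Frankl}
P. Frankl, Intersection theorems and mod $p$ rank of inclusion matrices, \emph{J. Combin. Theory Ser. A} 54 (1990), 85--94.

\bibitem{GG}
C. Gaetz and Y. Gao, A combinatorial duality between the weak and strong Bruhat orders, \emph{J. Combin. Theory Ser. A} 171 (2020); arXiv:1812.05126.

\bibitem{GGsl2}
C. Gaetz and Y. Gao, A combinatorial $\mathfrak{sl}_2$-action and the Sperner property for the weak order, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1--7.

\bibitem{GT}
C. Gaetz and K. Tung, The Sperner property for $132$-avoiding intervals in the weak order, arXiv:2006.16359.

\bibitem{GKMM}
E. Ghorbani, G. B. Khosrovshahi, Ch. Maysoori, and M. Mohammad-Noori, Inclusion matrices and chains, arXiv:0709.3144.

\bibitem{GLL}
R. L. Graham, S.-Y. R. Li, and W.-C. W. Li, On the structure of $t$-designs, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 8--14.

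\bibitem{HPSW}
Z. Hamaker, O. Pechenik, D. E Speyer, and A. Weigandt, Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley, \emph{Algebr. Comb.} 3 (2020), 301--307. Statements are numbered as in arXiv:1812.00321.

\bibitem{HR}
G. Heged\H{u}s and L. R\'onyai, Gr\"obner bases for complete uniform families, \emph{J. Algebraic Combin.} 17 (2003), 171--180.

\bibitem{Jolliffe}
L. Jolliffe, A short proof of the rank formula for inclusion matrices using the representation theory of the symmetric group, arXiv:2009.05202.

\bibitem{KQ}
M. Khovanov and Y. Qi, An approach to categorification of some small quantum groups, arXiv:1208.0616.

\bibitem{Macdonald}
I. G. Macdonald, \emph{Notes on Schubert polynomials}, Publications du LACIM 6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Stanley}
R. P. Stanley, Some Schubert shenanigans, arXiv:1704.00851.

\bibitem{Wilson}
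R. M. Wilson, A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets, \emph{European J. Combin.} 11 (1990), 609--615.

\end{thebibliography}

\end{document}
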